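# Equidistribution and Bernoulli measures of infinite entropy for all transcendental functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every transcendental entire or meromorphic function has uncountably many exact, Bernoulli invariant measures of infinite entropy whose support is the Julia set. Each of them is the limit, with respect to one continuous weight, both of the preimages of every non-exceptional point and of the periodic points. This answers a question of Arosio, Benini, Fornæss and Peters, and removes all hypotheses on the function from their two main theorems.

## 1. Introduction

### Known results

For a rational map of degree at least two, preimages and periodic points equidistribute to the unique measure of maximal entropy (Lyubich [Ly], Freire–Lopes–Mañé [FLM]).

A transcendental entire function has an ergodic measure of positive entropy (Christensen–Fischer [CF]) and has infinite topological entropy (Wendt [We], Benini–Fornæss–Peters [BFP]). Mayer and Urbański [MU] constructed Gibbs states under hyperbolicity and growth assumptions.

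To my knowledge, the strongest result on measures of infinite entropy is due to Arosio, Benini, Fornæss and Peters [ABFP, Theorems 1.2 and 1.3]. They treat three classes of entire functions:

1. functions whose Taylor coefficients decrease sufficiently fast;
2. a subclass of these, the Baker–Bishop maps;
3. disjoint-type maps with finitely many tracts that are finite compositions of maps of finite order.

For each class they construct infinitely many mixing measures of infinite entropy by weighted equidistribution of preimages. For classes 2 and 3 they also prove equidistribution of periodic points; there the weights and starting points are confined to a subset of the Julia set. They leave open the equidistribution of periodic points in class 1. They also leave open whether every transcendental entire function has an ergodic measure of infinite entropy.

### The new result

Let $f:\mathbb C\to\widehat{\mathbb C}$ be transcendental and meromorphic, possibly entire, with Julia set $J$. Let $E\subset\widehat{\mathbb C}$ be the set of points with finite backward orbit. It has at most two points, and contains $\infty$ if $f$ is entire. Put
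$$X=\widehat{\mathbb C}\setminus E,\qquad X_0=X\setminus\{\infty\},$$
so that $f(X_0)\subset X$.

A **weight** is a *continuous* function $Q:X_0\to[0,1]$, extended by zero to $E$, such that
$$Q_w=\sum_{f(z)=w}Q(z)\delta_z$$
is a probability measure for every $w\in X$. Preimages are counted with multiplicity. Following [ABFP], set
$$Q^n(z)=\prod_{j=0}^{n-1}Q(f^j(z)),\qquad Q^n_w=\sum_{f^n(z)=w}Q^n(z)\delta_z,\qquad \nu_n=\sum_{f^n(z)=z}Q^n(z)\delta_z .$$
Thus $Q^n_w$ is the law at time $n$ of the Markov chain with kernel $(Q_w)$ started at $w$. Weak convergence is tested against all bounded continuous functions.

**Theorem.** *Let $f$ be any transcendental entire or meromorphic function. There are uncountably many mutually singular $f$-invariant probability measures $\mu$ on $\mathbb C$, each with a weight $Q$, such that:*

1. *$h_\mu(f)=\infty$ and $\operatorname{supp}\mu=J\cap\mathbb C$.*
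2. *$(f,\mu)$ is exact, hence mixing, and its natural extension is Bernoulli.*
3. *$Q^n_w\to\mu$ weakly for every $w\notin E$, locally uniformly in $w$.*
4. *The measures $\nu_n$ are finite, are carried by repelling periodic points, and converge weakly to $\mu$.*

The set $E$ in (3) cannot be made smaller. Our weights differ from those of [ABFP] and are allowed to vanish. We make no claim about periodic points for the nowhere vanishing weights that [ABFP] construct in class 1.

### Method

We start with weights that drive every backward orbit into a finite Markov repeller. We then graft rare excursions onto the repeller. A graft can reach new parts of $J$, or add arbitrarily much entropy, while changing $Q_w^n$ and $\nu_n$ little, *uniformly in $n$*. Baire's theorem finishes the proof.

The use of embedded Markov chains with long passages of high entropy comes from [ABFP]. Lemma 8 is a variant of the covering arguments in [BFP, We]. Lemma 9 uses the area method of [Ly, FLM]. The use of islands in Proposition 4 follows [Re].

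### Quoted results

**(F1)** [Be1] The set $J$ is perfect, and repelling periodic points are dense in it. The backward orbit of each $w\in X$ accumulates at every point of $J$.

**(F2)** (Ahlfors; see [Be2].) Take five Jordan domains with disjoint closures. Then $f^{-1}$ has infinitely many single-valued branches on one of them. A family of meromorphic functions on a domain is normal if no member maps a subdomain conformally onto one of the five. In particular, all but at most four points have infinitely many simple preimages under $f$.

**(F3)** (Schottky; see [Ah].) If $\varphi$ is holomorphic in the unit disc and omits $0$ and $1$, then $\log^+|\varphi(z)|\le c(1+\log^+|\varphi(0)|)$ for $|z|\le 1/2$, with $c$ absolute.

**(F4)** (Ornstein theory [Or].) Mixing finite Markov shifts are Bernoulli, and so are factors of Bernoulli systems. A $\bar d$-limit of Bernoulli processes on a fixed finite alphabet is Bernoulli. A system generated by an increasing sequence of Bernoulli factors is Bernoulli, possibly of infinite entropy.

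## 2. A complete space of weights

Fix a complete metric $\rho\le1$ inducing the topology of $X$. For finite measures on $X$, let $\|\cdot\|$ be the total variation norm and let
$$d(\lambda,\lambda')=\sup\Big\{\Big|\int\varphi\,d(\lambda-\lambda')\Big| : |\varphi|\le1,\ \operatorname{Lip}_\rho\varphi\le1\Big\}.$$
The metric $d$ is complete and metrizes weak convergence.

Let $\mathcal G$ be the set of weights for which all $\nu_n$ are finite and there is a probability measure $\mu=\mu_Q$ on $X$ such that $d(\nu_n,\mu)\to0$, and $d(Q_w^n,\mu)\to0$ locally uniformly in $w$. Put
$$H(Q)=\int-\log Q\,d\mu_Q .$$

**Lemma 1.** *If $Q\in\mathcal G$, then $\mu=\mu_Q$ is carried by $X_0$, invariant and exact. If its support is infinite, then $h_\mu(f)\ge H(Q)$.*

*Proof.* Write $A\varphi(w)=\int\varphi\,dQ_w$. For continuous $0\le\varphi\le1$, both $A\varphi$ and $A(1-\varphi)$ are lower semicontinuous, and their sum is $1$. So $A$ preserves bounded continuous functions. Letting $n\to\infty$ in $Q^{n+1}_w=\int Q_z\,dQ^n_w(z)$ gives $\mu=\int Q_w\,d\mu(w)$.

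Hence $\mu(X_0)=1$, $f_*\mu=\mu$, and $\mathbb E(\varphi\mid f^{-n}\mathcal B)=(A^n\varphi)\circ f^n$, where $\mathcal B$ is the Borel $\sigma$-algebra. Since $A^n\varphi\to\int\varphi\,d\mu$ boundedly, $\bigcap_n f^{-n}\mathcal B$ is trivial. This is exactness.

An ergodic measure with infinite support has no atoms, so the critical values form a null set. For each finite partition $\alpha$,
$$h_\mu(f)\ge H_\mu(\alpha\mid f^{-1}\mathcal B)=\int H_{Q_w}(\alpha)\,d\mu(w).$$
As $\alpha$ increases to the partition into points, the right side tends to $\iint-\log Q\,dQ_w\,d\mu(w)=H(Q)$. ∎

For invariant probability measures, let $\bar d(\mu,\mu')$ be the infimum of $\int\rho\,d\lambda$ over $(f\times f)$-invariant couplings $\lambda$ of $\mu$ and $\mu'$. This is the version of Ornstein's metric in [GNS], and $d\le\bar d$.

Fix compact sets $C_m\subset\operatorname{int}C_{m+1}$ exhausting $X$. Primes will denote objects attached to $Q'$. Define a metric on $\mathcal G$ by
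$$\mathcal D(Q,Q')=\bar d(\mu,\mu')+\sup_n d(\nu_n,\nu_n')+\sum_{m\ge1}2^{-m}\min\{1,\mathcal D_m\},$$
where
$$\mathcal D_m=\|\nu_m-\nu'_m\|+\sup_{w\in C_m}\|Q_w-Q'_w\|+\sup_{w\in C_m}\sup_n d(Q^n_w,Q'^n_w).$$
Convergence in $\mathcal D$ implies locally uniform convergence of the weights on $X_0$.

**Lemma 2.** *The space $(\mathcal G,\mathcal D)$ is complete, and $H$ is lower semicontinuous on it. The set of $Q$ for which $\mu_Q$ has Bernoulli natural extension is closed.*

*Proof.* Let $(Q_k)$ be Cauchy, with measures $\mu_k$. The measures $(Q_k)_w$ converge in total variation, locally uniformly in $w$. So $Q_k$ converges locally uniformly to a weight $Q$.

For fixed $n$, we have $(Q_k)^n_w\to Q^n_w$ in total variation by Scheffé's lemma. The $n$-th periodic measures are Cauchy in total variation and converge atom by atom to that of $Q$. The measures $\mu_k$ have a $d$-limit $\mu$. Since the Cauchy estimates are uniform in $n$, we may interchange the limits in $k$ and $n$. Thus $Q\in\mathcal G$ and $\mu_Q=\mu$.

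Invariant couplings of $\mu_k$ with $\mu_l$ are tight as $l\to\infty$. Their limits are invariant, because $f$ is continuous on the set $X_0$ of full measure. Hence $\bar d(\mu_k,\mu)\le\liminf_l\bar d(\mu_k,\mu_l)$, and $\mathcal D(Q_k,Q)\to0$.

The function $H$ is the supremum of the continuous functions $\int\chi\min\{m,-\log Q\}\,d\mu_Q$, where $m\ge1$ and $\chi\in C_c(X_0)$ with $0\le\chi\le1$.

Finally, suppose that $\bar d(\mu_k,\mu)\to0$ and that each $\mu_k$ is Bernoulli. Choose invariant couplings $\lambda_k$ of $\mu$ and $\mu_k$ with $\int\rho\,d\lambda_k\to0$. Let $\alpha$ be a finite partition with $\mu$-null boundaries. For $t>0$,
$$\lambda_k\{\alpha(z)\ne\alpha(z')\}\le\mu\{z:B_\rho(z,t)\not\subset\alpha(z)\}+t^{-1}\int\rho\,d\lambda_k .$$
So the $\alpha$-processes converge in Ornstein's metric. Apply (F4) along an increasing sequence of such partitions generating $\mathcal B$. ∎

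## 3. Models and tame weights

A *disc* means a closed Jordan domain in $X_0$. A *branch* of $f^{-n}$ on a connected set is a holomorphic map $g$, defined near that set, with $f^n\circ g=\mathrm{id}$. Distinct branches of $f^{-n}$ on the same set have disjoint images.

A **model** consists of:

- a finite directed multigraph with vertex set $V$, which is strongly connected, aperiodic, and not a single loop;
- disjoint discs $\Delta_v$, $v\in V$, with union $\Delta$;
- for each edge $e:u\to v$, a branch $g_e$ of $f^{-1}$ on $\Delta_u$ with $g_e(\Delta_u)\subset\operatorname{int}\Delta_v$, distinct edges having distinct branches;
- probabilities $p_e>0$ with sum $1$ over the edges leaving each vertex.

Let $P$ be the transition matrix and $\pi$ its stationary vector. For a path $\gamma=e_1\dots e_k$ from $i(\gamma)$ to $t(\gamma)$, put
$$p(\gamma)=\prod_j p_{e_j},\qquad g_\gamma=g_{e_k}\circ\dots\circ g_{e_1},\qquad\Delta_\gamma=g_\gamma(\Delta_{i(\gamma)}).$$
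The *cylinders* $\Delta_\gamma$ of a given length $k$ are disjoint. The edge maps uniformly contract the hyperbolic metrics of the discs, so the diameters of the cylinders tend to zero as $k\to\infty$.

Left-infinite paths therefore code a Cantor set $\Lambda$ bijectively, and $f$ acts by deleting the last edge. Each closed path $\gamma$ gives one repelling periodic point, the fixed point of $g_\gamma$. In particular $\Lambda\subset J$. The formula $\mu(\Delta_\gamma)=\pi(i(\gamma))p(\gamma)$ defines an invariant measure with support $\Lambda$. It has finite entropy and is Bernoulli by (F4).

A backward orbit $(z_n)_{n\geq 0}$, with $f(z_{n+1})=z_n$, is *admissible* for $Q$ if $Q(z_n)>0$ for all $n\ge1$. A weight is **tame** if it has a model such that:

**(T1)** $Q_w=\sum_{i(e)=v}p_e\delta_{g_e(w)}$ for all $w\in\Delta_v$ and $v\in V$.

**(T2)** For each compact $C\subset X$ there are a compact $C'\subset X_0$ and an integer $\tau\geq1$ such that every admissible orbit with $z_0\in C$ satisfies $z_n\in C'$ for all $n\ge1$, and $z_\tau\in\Delta$.

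By (T1), an admissible orbit never leaves $\Delta$ once it has entered. So by (T2), the points with $f^n(z)=z$ and $Q^n(z)>0$ correspond bijectively to the closed paths of length $n$. For $|\gamma|=k\le n$ and $w\in\Delta_u$ we obtain
$$Q_w^n(\Delta_\gamma)=P^{n-k}(u,i(\gamma))\,p(\gamma),\qquad \nu_n(\Delta_\gamma)=P^{n-k}(t(\gamma),i(\gamma))\,p(\gamma).\tag{1}$$
Both measures are carried by these cylinders. Since $P^n(u,v)\to\pi(v)$, formula (1) and (T2) show that *every tame weight lies in $\mathcal G$, with $\mu_Q=\mu$.*

Two operations change the model of a tame weight without changing $Q$ or $\Lambda$.

- *Refinement of order $L$* replaces the discs by the cylinders of length $L$. The edges are the paths of length $L+1$, each with the map and probability of its last edge. This increases $\tau$ by at most $L$.
- *Shrinking* replaces each disc by the image of $\{|z|\le t\}$ under its Riemann map, with $t<1$ close to $1$. This increases $\tau$ by at most $1$. We can choose $t$ so that the new boundaries avoid a given finite set.

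## 4. Grafting

Fix a model and a vertex $v_*$, with disc $\Delta_*$ and stationary mass $\pi_*$. An **excursion** of length $n\ge2$ is a branch $g$ of $f^{-n}$ on $\Delta_*$ such that
$$g(\Delta_*)\subset\operatorname{int}\Delta,\qquad f^i(g(\Delta_*))\cap\Delta=\varnothing\quad(0<i<n).$$

Take finitely many excursions, with masses $a(g)>0$ of sum $\eta<1$. Call $f^{n-j}\circ g$ a *node* of depth $j$, for $0\le j\le n$. The nodes form a tree: the root is the identity, the parent of $h$ is $f\circ h$, and the leaves are the excursions. The remaining nodes are *inner*. Let $a(h)$ be the total mass of the excursions equal to or descending from $h$.

The sets $h(\Delta_*)$, for inner $h$, are disjoint. For equal depths this holds because the branches are distinct. For depths $i<j$, applying $f^i$ to a common point would contradict the definition of an excursion.

Let $\ell$ be the largest length. Choose discs $G_0=\Delta_*,G_1,\dots,G_\ell$, each in the interior of the next. Take them so close to $\Delta_*$ that:

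- the excursions are defined on $G_\ell$ and map it into $\operatorname{int}\Delta$;
- the sets $G_\ell$, $h(G_\ell)$ for inner $h$, and $\Delta_v$ for $v\ne v_*$, are disjoint.

Define the *grafted model* as follows. Each inner node $h$ of depth $j$ becomes a new vertex with disc $h(G_j)$. Identify the root with $v_*$, and each leaf with the old vertex whose disc contains its image. Join each node $h$ to each child $h'$ by an edge with map $h'\circ h^{-1}$. Its probability is $a(h')/a(h)$ if $h$ is inner, and $a(h')$ if $h$ is the root. Multiply the old probabilities at $v_*$ by $1-\eta$.

Now let $Q$ be tame for the original model. Choose continuous $\chi_j:G_{j+1}\to[0,1]$, equal to $1$ on $G_j$ and to $0$ near $\partial G_{j+1}$. Then replace $\chi_0$ by $\eta\chi_0$. For each non-leaf node $h$ of depth $j$ and each $u\in G_{j+1}$, set
$$Q'_{h(u)}=(1-\chi_j(u))\,Q_{h(u)}+\chi_j(u)\sum_{h'\text{ child of }h}\frac{a(h')}{a(h)}\,\delta_{h'(u)}.\tag{2}$$
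Set $Q'_w=Q_w$ for all other $w$. We call $Q'$ a **graft** of $Q$.

**Lemma 3.** *A graft is a tame weight for the grafted model, and*
$$H(Q')\ge\pi'_*\sum_g a(g)\log\frac1{a(g)}.\tag{3}$$

*Proof.* The cutoffs make $Q'$ continuous, and (T1) holds by construction. Every point $h'(u)$ in (2) lies in the union $\Delta'$ of the discs of the grafted model. So a $Q'$-admissible orbit is $Q$-admissible as long as it has not entered $\Delta'$. This proves (T2).

The new edge leading to a node $h$ has stationary mass $\pi'_*a(h)$. The probabilities of the edges along an excursion $g$ have product $a(g)$. Integrating $-\log Q'$ over the cylinders of the new edges gives (3). ∎

For $W\subset X$, write $F(W)=f(W\cap X_0)$. This operation preserves openness and commutes with unions.

**Proposition 4.** *Tame weights exist.*

*Proof. Step 1: a model.* By (F1) and (F2), there is a repelling periodic point $p$ with infinitely many simple preimages. Its cycle lies in $X_0$; let $m$ be its period. Choose linearizing coordinates $\zeta$ on small disjoint round neighbourhoods of the points of the cycle, in which each local inverse along the cycle is $\zeta\mapsto\lambda\zeta$, with $0<|\lambda|<1$. Let $N$ be the neighbourhood of $p$.

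Let $S_n$ be the set of $z$ with $f^n(z)=p$, $(f^n)'(z)\ne0$, and $f^{n-1}(z)$ outside the cycle. By (F2) and induction, each $S_n$ is unbounded. We claim that $N$ meets $S_n$ for some $n\equiv1\pmod m$.

If $f^l(z_*)=\infty$ for some $z_*\in N$, then $f^l$ maps a small punctured neighbourhood of $z_*$, without critical points, onto a punctured neighbourhood of $\infty$. So $N$ meets $S_{n+l}$ for every $n$. Otherwise the maps $f^{km}$ are holomorphic on $N$ and do not form a normal family. Applying (F2) to neighbourhoods of five points of $S_1$ shows that $N$ meets some $S_{km+1}$. This proves the claim.

We obtain a backward orbit $(z_j)$ with $z_0=p$ and $z_n\in N$, continued by the local inverses. It contains no critical point, lies outside the cycle for $j\ge1$, and satisfies $|\zeta(z_j)|=c|\lambda|^j$ for $j\ge n$, with $c>0$.

Take $L\equiv n\pmod m$ large, and put $s=c|\lambda|^{L-1/2}$. The discs $\{|\zeta|\le s\}$ and the local inverses satisfy the definition of a model, except that the graph is an $m$-cycle. Pull back the disc at $p$ along $(z_j)$. For $1\le j<n$ the pullbacks stay away from the cycle. For $j\ge n$ they satisfy $|\zeta|=(1+O(s))c|\lambda|^j$. Hence the branch of $f^{-L}$ along $(z_j)$ is an excursion returning to the disc at $p$. Grafting it gives a strongly connected graph with distinct cycles of coprime lengths $m$ and $L$. This is a model.

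*Step 2: a weight.* Let $W_0\Subset X_0$ be a union of disjoint open neighbourhoods of the discs, on whose closures the edge maps are defined and take values in $\Delta$. Then $\overline{W_0}\subset F(W_0)$. Inductively choose open sets with
$$W_n\Subset W_{n+1}\Subset F(W_n).$$
We can arrange that $\bigcup_n W_n=X$. Indeed, by (F1) a given compact set lies in $F^k(W_n)$ for some $k$. Taking $W_{n+1}$ large enough puts it in $F^{k-1}(W_{n+1})$, and after $k$ such steps it lies in $W_{n+k}$. Do this for $C_1,C_2,\dots$ in turn.

Cover $\overline{W_{n+1}}$ by finitely many sets $f(N_i)$, where $N_i\Subset W_n\cap X_0$ is open and $f:N_i\to f(N_i)$ is proper of degree $d_i$. Take $\psi_i\in C_c(f(N_i))$, nonnegative and with sum $1$ on $\overline{W_{n+1}}$. The function
$$R_n=\sum_i d_i^{-1}\mathbf 1_{N_i}\cdot(\psi_i\circ f)$$
is continuous, has compact support $L_n\subset W_n\cap X_0$, and has fibre sums $1$ over $W_{n+1}$.

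Choose $\beta_n\in C_c(W_n)$ with $0\le\beta_n\le1$ and $\beta_n=1$ on $L_n\cup\overline{W_{n-1}}$, where $\overline{W_{-1}}$ means $\Delta$. Let $Q^{\rm mod}_w$ be given by the formula in (T1), extended to $w\in W_0$. Then
$$Q_w=\beta_0(w)Q^{\rm mod}_w+\sum_{n\ge0}\big(\beta_{n+1}(w)-\beta_n(w)\big)(R_n)_w$$
defines a weight satisfying (T1). If $\beta_n(w)=1$, then $Q_w$ is carried by $\Delta\cup L_0\cup\dots\cup L_{n-1}$. For $n\ge1$ we have $\beta_{n-1}=1$ on this set. This proves (T2). ∎

## 5. Grafts close to a given weight

For a graft, let $a_j$ be the total mass of the excursions of length $j$, and put $\kappa=\max_j ja_j$. We will impose
$$\pi_*\sum_j ja_j\le\varepsilon.\tag{4}$$
This bounds the fraction of time spent in excursions. Taking $\kappa$ small prevents excursions of one length from producing too much periodic mass at one period.

**Lemma 5.** *Fix a tame $Q$, a model, a vertex $v_*$ and $\varepsilon>0$. For grafts satisfying (4), as $\kappa\to0$ we have $\eta\to0$, $\|\nu'_m-\nu_m\|\to0$ for each fixed $m$, and*
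$$\pi'_*\ge(1-\varepsilon)\pi_*-o(1),\qquad \bar d(\mu,\mu')\le\varepsilon+o(1),$$
$$\sup_{n}\sup_{w\in\Delta}d(Q^n_w,Q'^n_w)\le2\varepsilon+o(1),\qquad\sup_n d(\nu_n,\nu'_n)\le2\varepsilon+o(1).$$
*All these estimates are uniform over such grafts.*

*Proof.* For every integer $r\geq 1$ we have $\eta\le r\kappa+\varepsilon/(\pi_*r)$, so $\eta\to0$. Put $k=\lceil(\eta+\kappa)^{-1/2}\rceil$. Then $k\to\infty$, while $k\eta\to0$ and $k\kappa\to0$. Below, $u,v$ are old vertices.

*Transition probabilities.* Start the $P'$-chain at $u$. An excursion starts at a given time with probability at most $\eta$. One ends at a given time $t$ with probability $\sum_{j\le t}P'^{t-j}(u,v_*)a_j\le\eta$. Consequently $|P'^n(u,v)-P^n(u,v)|\le k\eta$ for $n\le k$. For $n>k$, conditioning on time $n-k$ gives
$$P'^n(u,v)=P'^{n-k}(u,V)\,\pi(v)+o(1).\tag{5}$$
In particular $P'^n(u,v_*)\le\pi_*+o(1)$ for $n>k$. Thus, for every $t$,
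$$1-P'^t(u,V)=\sum_{i<t}P'^i(u,v_*)\sum_{j>t-i}a_j\le(k+1)\eta+(\pi_*+o(1))\sum_j ja_j\le\varepsilon+o(1).$$
Inserting this in (5), we get, uniformly in $n\ge0$,
$$|P'^n(u,v)-P^n(u,v)|\le\varepsilon\pi(v)+o(1).\tag{6}$$
Letting $n\to\infty$ gives the bound on $\pi'_*$, and also $\pi'(V)\ge1-\varepsilon-o(1)$.

*Times $n\le k$.* For $w\in\Delta$ we have $\|Q^n_w-Q'^n_w\|\le2k\eta$. The weight of an old path of length at most $k$ changes by a factor in $[1-k\eta,1]$. Closed paths of length $n$ that use a new edge have total weight at most $n\eta$. Since $\nu_n(X)=\operatorname{tr}P^n\le|V|$, we get $\|\nu_n-\nu'_n\|\le(|V|+1)k\eta$.

*Times $n>k$.* Let $(\lambda,\lambda')$ be $(Q_w^n,Q'^n_w)$ or $(\nu_n,\nu_n')$. Apply (1) to both models and use (6). Summing over old paths of length $k$ gives
$$\sum_\gamma|\lambda(\Delta_\gamma)-\lambda'(\Delta_\gamma)|\le\varepsilon+o(1).$$
These cylinders carry $\lambda$ and have diameter $o(1)$. It remains to show that $\lambda'$ has mass at most $\varepsilon+o(1)$ outside them. For preimages this follows because both measures are probabilities.

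For periodic points, consider a closed path with a new edge among its last $k$ edges. Read cyclically, it contains a whole excursion overlapping those $k$ places. An excursion of length $j$ has at most $j+k$ such positions. So the mass in question is at most
$$\sum_{j\le n}(j+k)a_j\max_{u\in V}P'^{n-j}(u,v_*)\le k\eta+(k+1)\kappa+(\pi_*+o(1))\sum_jja_j\le\varepsilon+o(1).$$
Here $(k+1)\kappa$ accounts for the indices with $n-j\le k$.

*The distance $\bar d$.* Couple the two chains as follows. At a common vertex they take the same edge, unless the second starts an excursion. At different vertices they move independently. A stationary version of this finite chain codes an invariant coupling of $\mu$ and $\mu'$.

Two independent $P$-chains meet within $k$ steps with probability $1-o(1)$. So, with probability at least $1-\varepsilon-o(1)$, the second chain is in $V$ at time $-2k$, starts no excursion before time $0$, and meets the first by time $-k$. The two coded points then lie in the same old cylinder of length $k$. ∎

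We also need $Q'$ to be close to $Q$ outside $\Delta$. We achieve this by letting excursions return to $\Delta$ according to $Q$ itself.

**Lemma 6.** *Let $Q$ be tame and $y\in X\setminus\Lambda$. Refining and shrinking gives a model $\mathcal M^0$, with union of discs $\Delta^0\not\ni y$, that has the following property. Given $\theta>0$, let $B^*$ be a sufficiently small punctured neighbourhood of $y$. Let $B\subset B^*$ be a disc and $(z_n)$ an admissible orbit with $z_0\in B$. Then for every $n\ge0$:*

*(a) There is a branch $\phi_n$ of $f^{-n}$ on $B$ with $\phi_n(z_0)=z_n$.*

*(b) For every refinement of $\mathcal M^0$, with union of discs $\Delta$, the set $\phi_n(B)$ is contained in $\operatorname{int}\Delta$ or is disjoint from $\Delta$.*

*(c) Let $\psi$ run over the branches $\phi_{n+1}$ given by all admissible continuations of $z_0,\dots,z_n$. For $u\in B$,*
$$\Big\|Q_{\phi_n(u)}-\sum_\psi Q(\psi(z_0))\delta_{\psi(u)}\Big\|\le\theta\,\mathbf 1_{X\setminus\Delta^0}(\phi_n(u)).$$

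*Proof.* Refine until $y$ lies outside the discs. Apply (T2) to a compact neighbourhood of $y$, and increase $\tau$ by one to allow for shrinking. There are finitely many backward orbits $(y=y_0,y_1,\dots,y_\tau)$ with $y_1,\dots,y_\tau\in C'$. Shrink so that none of their points lies on the boundary of a disc. This defines $\mathcal M^0$.

By compactness, an admissible orbit starting close enough to $y$ stays arbitrarily close to one of these orbits up to time $\tau$. Near $y_n$, the map $f^n$ is a power map in suitable local coordinates. Since $B$ is simply connected and omits $y$, the branch $\phi_n$ exists for $n\le\tau$, and its image is as close to $y_n$ as we wish. That image is thus inside $\operatorname{int}\Delta^0$ or disjoint from $\Delta^0$. Let $n_0\in[1,\tau]$ be the first time it is inside. All later steps are edge maps, which proves (a).

Consider the refinement of order $L$. If $n\ge n_0+L$, then $\phi_n(B)\subset\operatorname{int}\Delta$. If $n<n_0+L$, then $\phi_n(B)$ misses $\Delta$, because $z\in\Delta$ implies $z,f(z),\dots,f^L(z)\in\Delta^0$. This proves (b).

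For $n\ge n_0$ the left side of (c) vanishes by (T1). For $n<n_0$ it is at most $2\sum_\psi|Q(\psi(u))-Q(\psi(z_0))|$, since both measures are probabilities. The number of terms is bounded by the valence of $f$ on $C'$. Continuity of $Q$ at the points $y_{n+1}$ gives (c). ∎

**Completing stems.** Fix a tame $Q$ and $0<\varepsilon<1/2$. Make the following choices in order.

1. Choose $m$ with $2^{-m}\le\varepsilon$. Put $C^*=C_m\cup C_m'$, with $C_m'$ from (T2).
2. Choose $y\in X\setminus\Lambda$ and take $\mathcal M^0$ from Lemma 6. Let $\tau_0$ be the time in (T2) for $C_m$ and $\mathcal M^0$.
3. Take $B^*\Subset X\setminus\Delta^0$ as in Lemma 6, with $\theta=\varepsilon/\tau_0$.
4. Choose a refinement of $\mathcal M^0$, of any order $L$, and a vertex $v_*$. From now on $\Delta,\Delta_*,\pi_*$ refer to this refinement. Let $\tau_1$ be its time in (T2) for $\overline{B^*}$.

A **stem** of length $T\ge1$ is a branch $b$ of $f^{-T}$ on $\Delta_*$ with
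$$b(\Delta_*)\subset B^*,\qquad f^i(b(\Delta_*))\cap(C^*\cup\Delta^0)=\varnothing\quad(0<i<T).$$

Take finitely many stems with masses $c(b)>0$, and fix $x_0\in\Delta_*$. Run the $Q$-chain from $b(x_0)$ until it first enters $\Delta$. By (T2) there are finitely many outcomes. By Lemma 6(a) and (b), each outcome extends $b$ to an excursion $\phi_n\circ b$, of length in $(T,T+\tau_1]$. Give this excursion $c(b)$ times the probability of the outcome. Add the masses if an excursion arises from several stems.

**Lemma 7.** *There is $\kappa_0>0$, independent of the stems and their masses, with the following property. If these excursions satisfy (4) and $\kappa\le\kappa_0$, then they define a graft with*
$$\mathcal D(Q,Q')\le9\varepsilon,\qquad \pi'_*\ge\pi_*/2.$$

*Proof.* Take $G_\ell$ so close to $\Delta_*$ that the conditions defining a stem also hold on $G_\ell$. We claim that
$$\|Q'_w-Q_w\|\le2\eta+\theta\,\mathbf 1_{X\setminus\Delta^0}(w)\qquad(w\in C^*).\tag{7}$$
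The modification at the root is at most $2\eta$. Suppose that $w\in h(G_\ell)$ for an inner node $h$. Since $w\in C^*$, the node $h$ is not a proper ancestor of any stem. All the mass passing through $h$ is therefore divided according to the $Q$-chain. That is, $a(h')/a(h)=Q(h'(x_0))$ for each child $h'$, and all admissible continuations occur. Formula (2) and Lemma 6(c), with $B=b(G_\ell)$ for a stem $b$ leading to $h$, give (7).

Let $w\in C_m$ and $\tau=\tau_0+L$. The $Q$-chain from $w$ stays in $C^*$, and lies in $\Delta^0$ from time $\tau_0$ on. Hence for $n\le\tau$,
$$\|Q'^n_w-Q^n_w\|\le\sum_{i<n}\int\|Q'_z-Q_z\|\,dQ^i_w(z)\le\varepsilon+2\tau\eta .$$
At time $\tau$ the $Q$-chain is in $\Delta$. The Markov property and Lemma 5 now give $d(Q^n_w,Q'^n_w)\le3\varepsilon+o(1)$ for all $n$.

Thus $\mathcal D_i\le4\varepsilon+o(1)$ for $i\le m$. Adding the other terms of $\mathcal D$ by Lemma 5, and the tail $2^{-m}$, gives $\mathcal D(Q,Q')\le8\varepsilon+o(1)$. The bound on $\pi'_*$ also follows from Lemma 5. ∎

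## 6. Many inverse branches near infinity

In this section we assume $\infty\in E$, as is the case for entire functions. Then $f$ has finitely many poles, so $\max_{|z|=r}|f|$ grows faster than every power of $r$.

**Lemma 8.** *Let $x_1\ne x_2$ be points of $\mathbb C$, let $R>0$, and let $N$ be a positive integer. There is a compact $K\subset\{R\le|z|<\infty\}$ that contains a preimage of $x_1$ or $x_2$, and in which every point of $K$ has at least $N$ preimages, counted with multiplicity.*

*Proof.* Suppose first that $\min_{|z|=r}|f|>r$ for arbitrarily large $r$. By the argument principle, all $w$ with $|w|\le r$ then have the same number of preimages in $\{|z|<r\}$. By Picard's theorem one of $x_1,x_2$ has infinitely many preimages, so this number tends to infinity with $r$. The valence of $f$ on $\{|z|\le R\}$ is bounded. So $K=\{R\le|z|\le r\}$ works for a large such $r$.

Otherwise $\min_{|z|=r}|f|\le r$ for all large $r$. Put $k=2N+2$ and
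$$A_j=\{(3j-1)r\le|z|\le(3j+1)r\},\qquad 1\le j\le k.$$
We claim that, for large $r$, the function $f$ cannot omit on $A_j$ two values $u,v$ with $|u|,|v|\le r^2$ and $|u-v|\ge|x_1-x_2|$.

If it did, $\varphi=(f-u)/(v-u)$ would omit $0$ and $1$ on $A_j$, and would satisfy $\log^+|\varphi|=O(\log r)$ at some point of the circle $|z|=3jr$. Apply (F3) along a chain of $O(k)$ round discs of radius $r$ centred on that circle. This gives $\log^+|f|=O(\log r)$ on the whole circle, contradicting the growth of $f$.

So each $f(A_j)$ contains $x_1$ or $x_2$, and contains all but at most one of the annuli $A_i$. There are thus at most $k$ pairs $(i,j)$ with $A_i\not\subset f(A_j)$. At most one index $i$ is the first entry of more than $k/2$ of them. Discard that annulus, if there is one, and let $K$ be the union of the others. Each point of $K$ has preimages in at least $k/2-1=N$ of the remaining annuli. ∎

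**Lemma 9.** *Let $\Lambda\subset\mathbb C$ be uncountable, let $R>0$, and let $M\ge2$ be an integer. There are an open round disc $U$ centred at a point $x\in\Lambda$, a point $y\in\mathbb C$ with $|y|>R$, and an infinite set $\mathcal T$ of positive integers, with the following property. For each $T\in\mathcal T$ there is a set $\mathcal S_T$ of $M^T$ branches $b$ of $f^{-T}$ on $U$ such that*
$$y\notin b(U),\qquad f^i(b(U))\subset\{|z|>R\}\quad(0\le i<T),$$
*and $\max_{b\in\mathcal S_T}\sup_U|b-y|\to0$ as $T\to\infty$ in $\mathcal T$.*

*Proof.* Increase $R$ beyond the moduli of the poles. Choose distinct $x_1,x_2\in\Lambda$ outside the countable union of the forward orbits of critical points. Lemma 8, applied with $R+2$ and $N=4M$, gives $K$ and a point $x\in\{x_1,x_2\}$ with a preimage in $K$. All iterated preimages of $x$ are simple.

Let $K_1$ be the closed $1$-neighbourhood of $K$, and let $Z$ be the finite set of images of critical points in $K_1$. By compactness there is $\sigma>0$ such that, for every $z\in K$, the component of $\{\zeta:|f(\zeta)-f(z)|<\sigma\}$ containing $z$ lies in $K_1$. Consequently, if a simply connected domain of diameter less than $\sigma$ contains $f(z)$ and avoids $Z$, it carries a branch of $f^{-1}$ into $K_1$ sending $f(z)$ to $z$.

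For $s>0$, put $U_n=\{|z-x|<s(1+1/n)\}$. Let $\mathcal A_n$ be the set of branches $b$ of $f^{-n}$ on $U_n$ with $b(x)\in K$ and $f^i(b(U_n))\subset K_1$ for $0\le i<n$. The mean value inequality for $|b'|^2$, on round discs of radius $s/(n(n+1))$, gives
$$\operatorname{diam}b(U_{n+1})\le4n^2\big(\operatorname{area}b(U_n)\big)^{1/2}.$$
Call $b$ *good* if $b(U_{n+1})$ has diameter less than $1/n$ and avoids $Z$. The sets $b(U_n)$ are disjoint subsets of $K_1$. So at most $cn^6$ branches in $\mathcal A_n$ are not good, with $c$ independent of $s$ and $n$. If $n>1/\sigma$, each good branch has at least $N$ continuations in $\mathcal A_{n+1}$.

Fix $n_0>1/\sigma$ such that $cn^6\le\frac12(2M)^{n-1}$ for all $n\ge n_0$. The point $x$ has at least $N^{n_0-1}$ backward orbits of length $n_0$ in $K$. So we can choose $s$ small enough that $\#\mathcal A_{n_0}\ge N^{n_0-1}$. By induction, for all $n\ge n_0$ we have $\#\mathcal A_n\ge(2M)^{n-1}$, and at least half of these branches are good.

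Cover $K$ by $O(n^2)$ round discs of radius $1/n$. For large $n$, one of them contains $b(x)$ for more than $M^n$ good branches. Along a subsequence, the centres of these discs converge to some $y\in K$. Restrict the branches to $U=\{|z-x|<s\}$, and discard the branch, if any, whose image contains $y$. ∎

## 7. Proof of the Theorem

Let $\mathcal C$ be the closure of the tame weights in $(\mathcal G,\mathcal D)$. It is nonempty by Proposition 4 and complete by Lemma 2.

Every $Q\in\mathcal C$ satisfies assertions (2)–(4). Exactness follows from Lemma 1, the Bernoulli property from Lemma 2, and the two convergences from the definition of $\mathcal G$. A periodic point of positive $Q$-weight has positive weight for a nearby tame weight, so it is repelling. Also $\operatorname{supp}\mu_Q\subset J$, since this holds for tame weights. We show that (1) holds on a residual subset of $\mathcal C$.

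**Claim A.** *If $O\subset X$ is open and meets $J$, then $\{Q:\mu_Q(O)>0\}$ is open and dense in $\mathcal C$.*

Openness follows from weak convergence. Let $Q$ be tame, with $\Lambda\cap O=\varnothing$. Suppose first that $F(O)$ meets $\Lambda$, and pick $y\in O\cap X_0$ with $f(y)\in\Lambda$. Use this $y$ in the stem construction, with $B^*\subset O$ containing no critical point.

Since $\Lambda$ is perfect, $f(B^*)$ contains a point $x\in\Lambda$. Near $x$ there is a branch $b$ of $f^{-1}$ into $B^*$. Refine until $b$ is a stem of length $1$ on the disc $\Delta_*$ containing $x$.

Give this stem a small mass. The excursions have length at most $1+\tau_1$, so Lemma 7 applies. It gives a tame $Q'$ with $\mathcal D(Q,Q')\le9\varepsilon$. The new disc $b(G_1)$ lies in $O$, so $\mu'(O)>0$.

In general, $F^n(O)$ meets $\Lambda$ for some $n$, by (F1). Apply the preceding step successively to $F^{n-1}(O),\dots,F(O),O$, skipping any set that already has positive measure. Since $\varepsilon$ is arbitrary, Claim A follows.

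**Claim B.** *For each $h>0$, the set $\{Q:H(Q)>h\}$ is open and dense in $\mathcal C$.*

Openness follows from Lemma 2. Fix a tame $Q$ and $0<\varepsilon<1/2$. We construct a graft within $9\varepsilon$ of $Q$ with $H(Q')>h$.

*Case 1: $\infty\in E$.* The set $C^*$ is bounded. Choose $R$ so that $\{|z|<R\}$ contains $C^*$, $E\cap\mathbb C$, and the discs of a model of $Q$. Choose $M\geq2$ with $\frac\varepsilon4\log M>h$, and apply Lemma 9. Use the resulting $y$ in the stem construction, and refine so that $x\in\Delta_*\subset U$. For all large $T\in\mathcal T$, the members of $\mathcal S_T$ are stems.

Take $k$ such lengths $T_1<\dots<T_k$, with $T_1\ge\tau_1$ and $T_{i+1}-T_i\ge\tau_1$. Divide the mass
$$c_i=\frac{\varepsilon}{2\pi_*kT_i}$$
equally among the stems in $\mathcal S_{T_i}$. The resulting excursions have lengths in the disjoint intervals $(T_i,T_i+\tau_1]\subset(T_i,2T_i]$. Therefore
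$$\pi_*\sum_jja_j\le\pi_*\sum_i2T_ic_i=\varepsilon,\qquad\kappa\le\frac{\varepsilon}{\pi_*k}.$$
For large $k$, Lemma 7 applies. Each excursion comes from a single stem, and has mass at most $M^{-T_i}$ if that stem lies in $\mathcal S_{T_i}$. By (3),
$$H(Q')\ge\frac{\pi_*}2\sum_ic_iT_i\log M=\frac\varepsilon4\log M>h.$$

*Case 2: $\infty\in X$.* Take $y=\infty$. Apply (F2) to neighbourhoods of five points of $\Lambda$. We obtain infinitely many branches of $f^{-1}$ on a domain $U$ containing a point $x\in\Lambda$. Their images are disjoint, so they form a normal family. Their values at $x$ tend to $\infty$, so by Hurwitz's theorem they tend to $\infty$ locally uniformly.

Refine so that $x\in\Delta_*\subset U$. There are then infinitely many stems of length $1$. Give $q$ of them mass $\eta/q$ each. All excursions have length at most $1+\tau_1$, so Lemma 7 applies for a small $\eta>0$ independent of $q$. By (3), $H(Q')\ge\frac12\pi_*\eta\log q$, which exceeds $h$ for large $q$. This proves Claim B.

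**Conclusion.** Apply Claim A to the members of a countable base of $X$ that meet $J$, and Claim B to all positive integers $h$. By Baire's theorem, a residual set of $Q\in\mathcal C$ satisfies $H(Q)=\infty$ and $J\cap X\subset\operatorname{supp}\mu_Q$. As $J$ is perfect and $E$ is finite, the support of $\mu_Q$ in $\mathbb C$ is then $J\cap\mathbb C$. Lemma 1 gives $h_{\mu_Q}(f)=\infty$, which proves (1).

Suppose that only countably many measures $\mu_1,\mu_2,\dots$ arose in this way. Each set $\{Q\in\mathcal C:\mu_Q\ne\mu_i\}$ is open. It is dense, because the measures of tame weights have finite entropy. Intersecting these sets with the residual set above contradicts Baire's theorem. So there are uncountably many such measures. Being ergodic, they are mutually singular. ∎
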